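# Disorder And Size Corrections To The Kondo Resistivity To All Orders In The Exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the interference correction to the Kondo resistivity of a dilute diffusive film to all orders in the exchange $J$, for any $T/T_K$, film thickness and spin-orbit rate. The singlet diffusion pole, which Martin, Wan and Phillips argued cancels to all orders, does not cancel. With spin-orbit scattering and an orbital field it produces a size-dependent term of order $J^2$, one order below the known one. For a film of thickness $L$ and mean free path $\ell$, this term has relative size $3\ln(\Lambda/T)/(8\pi mk_FL\ell^2T)$, where $\Lambda$ is the smaller of the spin-orbit and magnetic rates. When $\Lambda\gg T,T_K$, its continuation through the Kondo crossover is fixed by the field derivative of the single-impurity $T$-matrix. Far below $T_K$ the correction is logarithmic, and spin-orbit scattering reverses its sign.

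PACS numbers: 72.10.Fk, 72.15.Qm, 72.15.Rn

---

A magnetic impurity scatters conduction electrons ever more strongly as the temperature falls toward the Kondo temperature $T_K$, below which its spin is screened [1]. In a dirty metal, the electrons that do the screening diffuse and return to the impurity. The same returning paths generate the quantum corrections to the conductivity. The two effects therefore interfere, and the Kondo resistivity acquires the size dependence of the return probability. How large is this interference once the exchange is no longer weak, and which diffusion modes carry it? We address both questions for a dilute alloy.

Previous work has treated two parts of the problem. The first is the dressing of the exchange vertices by diffusion ladders. Ohkawa, Fukuyama and Yosida, and Vladár and Zimányi [2], found that it gives a term $J^3T^{d/2-2}$. Prompted by the experiments of Blachly and Giordano [3], Martin, Wan and Phillips [4] argued that the singlet diffuson cancels from this term to all orders, so that spin relaxation removes the singularity. They obtained a correction proportional to $1/(L\ell^2)$ for $T\gg T_K$. Burmistrov and Repin [5] found a term of order $J^2$, but only when the electron and impurity have very different Zeeman splittings.

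The second part is the dephasing of weak localization, which dominates the dilute-limit formula of Ref. [4]. It has been refined to include spin dynamics [6], and Micklitz, Altland, Costi and Rosch [7] solved it for all $T/T_K$. Their solution omits the diagrams that mix disorder with the exchange vertices. These diagrams remain after a magnetic field has quenched weak localization.

Here we include both parts without expanding in $J$. The key step is to solve for the conductivity of a single sample first and to average afterwards. The impurity then enters through two response functions of the clean Kondo problem. One of them contains a contribution absent from Ref. [4], in which the impurity is polarized by the electron spin density at its own site. Meir and Wingreen [8] showed that spin-orbit scattering and an orbital field create such a random local field. We calculate its correlation with the conductance.

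Our model is

$$H=H_0+J\sum_n \mathbf S_n\cdot\psi^\dagger(\mathbf r_n)\boldsymbol\sigma\psi(\mathbf r_n),\qquad J>0. \tag{1}$$

The host $H_0$ is a film of thickness $L\gg\ell$ with a white-noise potential, weak spin-orbit scattering and a perpendicular field $B$. Its elastic time is $\tau$, its density of states per spin is $\nu$, and its Drude conductivity is $\sigma_0=2e^2\nu D$. We set $\hbar=k_B=1$ and, as in Ref. [4], omit the Coulomb interaction. The coupling $j=2\nu J$ runs as $j(E)=1/\ln(E/T_K)$. For $T\gg T_K$, impurities of concentration $n_s$ scatter at the rate $1/\tau_s=\pi n_sj^2(T)S(S+1)/2\nu$. Statements about $T\lesssim T_K$ refer to $S=1/2$.

The field enters through $\Omega_B=4eDB$. The Zeeman energy is smaller by a factor of order $1/k_F\ell$ and is dropped. We work to first order in $n_s$, which requires the spin-flip rate to be small compared with $T$ and $\Omega_B$. We keep the leading interference term as $k_F\ell\to\infty$ and $\tau\to0$, with the other energy scales fixed. Throughout, $T_*=\max(T,T_K)$.

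The singlet and triplet diffusons are

$$\mathcal D_0=\frac1{Dq^2-i\omega},\qquad \mathcal D_1=\frac1{Dq^2-i\omega+1/\tau_{so}},$$

which defines $\tau_{so}$. The Cooperons $\mathcal C_{0,1}$ follow on replacing the in-plane part of $Dq^2$ by $\Omega_B(n+\frac12)$. We write $\sum_q$ for the sum over modes per unit volume. The geometry enters only through the return probabilities

$$P_D(t)=\frac{1}{4\pi DLt}\sum_{n\ge0}e^{-\pi^2n^2Dt/L^2},\qquad P_C(t)=P_D(t)\,\frac{\Omega_Bt/2}{\sinh(\Omega_Bt/2)} . \tag{2}$$

Consider first one sample, of volume $V$ and length $L_x$, with one impurity at $\mathbf r_0$. Let $G$ be the Keldysh Green function of the host and $g=G(\mathbf r_0,\mathbf r_0)$, a matrix in spin. The full Green function is $G+G\mathcal TG$. Because the interaction is local, $\mathcal T$ depends on the sample only through $g$.

For any Keldysh matrix define $X^a=X^K-F(X^R-X^A)$, with $F=1-2f=\tanh(\epsilon/2T)$. Then $(XY)^a=X^RY^a+X^aY^A$. Raising the chemical potential of the left reservoir by $e\mathcal EL_x$ changes its $F$ by $\delta F=-e\mathcal EL_xF'$. This gives $G^a=-i\,\delta F\,G^R\Gamma_LG^A$, where $\Gamma_L$ is the level width due to that reservoir. With $\phi=1-x/L_x$ and $v=i[H_0,x]$, we have $(G^R)^{-1}\phi-\phi(G^A)^{-1}=i\Gamma_L-iv/L_x$. Hence

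$$G^a=\delta F\,(G^R\phi-\phi G^A)+ie\mathcal EF'\,G^RvG^A. \tag{3}$$

At $\mathbf r_0$ the first term is a shift of the local chemical potential. It leaves the impurity in equilibrium, so it reappears in the same form in the full Green function. Its current is proportional to $\mathrm{Re\,Tr}\,G/m$. This contains $1/m$ where the other terms contain $D$, and we drop it as smaller by $1/k_F\ell$.

The second term involves three local spin matrices,

$$s=(G^RvG^AvG^R)_{\mathbf r_0\mathbf r_0},\qquad I=(G^RvG^A)_{\mathbf r_0\mathbf r_0},\qquad \bar I=(G^AvG^R)_{\mathbf r_0\mathbf r_0}.$$

Define the linear operator $\mathcal L$ by the response of the impurity: $g^a=F'x$ produces $\mathcal T^a=F'\mathcal Lx$. The impurity adds $G^R\mathcal T^RG^a+G^a\mathcal T^AG^A+G^R\mathcal T^aG^A$ to $G^a$. Inserting this in the current density $-(ie/4\pi V)\int d\epsilon\,\mathrm{Tr}\,vG^a$, we obtain

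$$\Delta\sigma=\frac{e^2}{2\pi V}\int d\epsilon\,(-f')\left[2\,\mathrm{Re\,tr}(\mathcal T^Rs)+\mathrm{tr}(\bar I\,\mathcal L I)\right]. \tag{4}$$

No expansion in $J$ has been made. A similar division into a $T$-matrix part and a four-point part is known for Aharonov-Bohm-Kondo rings [9].

To average Eq. (4), we expand $\mathcal T^R$ and $\mathcal L$ about the mean values $g^{R,A}=\mp i\pi\nu$. Each independent diffusive loop costs one power of the inverse conductance, so we keep one loop. Terms with two ladders in the loop are of order $D\sum_q\mathcal D^2$. Terms with one ladder are of order $D\tau\sum_q\mathcal D$. The latter include the effect of fluctuations of $T_K$ on the Drude term [7]. They lack the enhancement $1/T_*\tau$ of the two-ladder terms, and we omit them.

Both lines of $s$ that end at $\mathbf r_0$ are retarded. A two-ladder loop therefore connects $s$ with $\delta g^A$ but not with $\delta g^R$. The only other two-ladder terms are in $\langle\bar II\rangle$ and $\langle s\rangle$.

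Each ladder contributes $\mathcal D/2\pi\nu\tau^2$, and its end at $\mathbf r_0$ contributes $2\pi\nu\tau$. The two ladders meet in a Hikami box [10] that holds both velocities, with bare value $4\pi\nu D\tau^2$. In $\langle s\,\delta g^A\rangle$ the velocities are adjacent. An impurity line joining the two retarded sides then adds

$$\frac{(-2\pi i\nu D\tau)(-2\pi i\nu\tau^2)}{2\pi\nu\tau}=-2\pi\nu D\tau^2 .$$

The line joining the advanced sides separates the velocities and gives zero. In $\langle II\rangle$ the velocities sit at opposite corners, and both dressings vanish.

The diffuson loop has the spin structure $\frac12\sum_k\mathcal D_k^2\,\sigma^k_{\alpha\delta}\sigma^k_{\gamma\beta}$, where $k=0,x,y,z$ and the last three are triplets. In $\langle II\rangle$, $\mathcal D_k^2$ is replaced by $|\mathcal D_k|^2$. The Cooperon loop follows by time reversal of one factor, which flips its spin components and sends $I$ to $-\bar I$. Thus $\langle\bar II\rangle$ contains only Cooperons.

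Write $X=X_0+\mathbf X\cdot\boldsymbol\sigma$, and let $\mu=1$ denote any one spin component. With $\omega=\epsilon-\epsilon'$, the covariances are

$$\langle s_\mu(\epsilon)\,\delta g^A_\mu(\epsilon')\rangle=2\pi\nu D\,\Pi_\mu(\omega),\qquad\langle\bar I_\mu(\epsilon)I_\mu(\epsilon')\rangle=-4\pi\nu D\,M_\mu(\omega), \tag{5}$$

where

$$\begin{aligned}
\Pi_0&=\tfrac14\sum_q(\mathcal D_0^2+3\mathcal D_1^2+\mathcal C_0^2+3\mathcal C_1^2),& M_0&=\tfrac14\sum_q(|\mathcal C_0|^2+3|\mathcal C_1|^2),\\
\Pi_1&=\tfrac14\sum_q(\mathcal D_0^2-\mathcal D_1^2-\mathcal C_0^2+\mathcal C_1^2),& M_1&=\tfrac14\sum_q(|\mathcal C_1|^2-|\mathcal C_0|^2).
\end{aligned}\tag{6}$$

For $\langle s\rangle$ we use $\partial_\epsilon G^R=-(G^R)^2$. The position average of $\mathrm{tr}\,s$ is then $-(2\pi/e^2)\,\partial_\omega\sigma(\omega)$ at $\omega=0$. The host conductivity is $\sigma(\omega)=\sigma_0/(1-i\omega\tau)+\sigma_{WL}$, with $\sigma_{WL}=-(e^2D/\pi)\sum_q(3\mathcal C_1-\mathcal C_0)$ [10]. Therefore

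$$\langle s_0\rangle=-2\pi i\nu D\tau+2iD\,[M_0(0)+3M_1(0)]. \tag{7}$$

We now insert Eqs. (5) and (7) in Eq. (4) and multiply by the number of impurities, $n_sV$. The first term of Eq. (7) gives the ordinary Kondo term $\Delta\sigma_K=-\sigma_0\tau\int d\epsilon\,(-f')/\tau_K$, where $1/\tau_K=-2n_s\mathrm{Im}\,\mathcal T^R$. The remainder is

$$\boxed{\;\delta\sigma=\frac{2e^2D}{\pi}\sum_{\mu=0,1}(2\mu+1)\int d\epsilon\,d\epsilon'\,(-f'(\epsilon))\Big\{2\pi\nu n_s\,\mathrm{Re}\big[K_\mu\Pi_\mu(\omega)\big]-W_\mu M_\mu(\omega)\Big\}\;} \tag{8}$$

with

$$K_\mu(\epsilon,\epsilon')=\frac{\delta\mathcal T^R_\mu(\epsilon)}{\delta g^A_\mu(\epsilon')},\qquad W_\mu(\epsilon,\epsilon')=2\pi\nu n_s\mathcal L_\mu(\epsilon,\epsilon')-\frac{\delta(\epsilon-\epsilon')}{\tau_K(\epsilon)} .$$

Equation (8) is our general result. The derivative $K_\mu$ is taken in equilibrium at fixed $g^R$. The kernel $W_\mu$ is the linearized collision operator: a distribution $\delta f=-f'w_\mu\sigma^\mu$ relaxes as $\partial_tw_\mu=W_\mu w_\mu$. Both belong to one impurity in a clean band, and both are exact in $J$.

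Three known limits test Eq. (8).

(i) For a static scatterer $K_\mu=0$, and the optical theorem gives $W_\mu=0$. The independently computed terms $\langle s\rangle$ and $\langle\bar II\rangle$ thus cancel, as they must.

(ii) For a weak local repulsion $U$, we have $K_0=-K_1=Uf(\epsilon')/2\pi i$. The diffusons of a thin film without spin-orbit scattering give $(e^2/2\pi^2L)\,n_s\nu U\ln(1/T\tau)$, the Altshuler-Aronov result [11].

(iii) The part of $W_\mu$ proportional to $\delta(\epsilon-\epsilon')$ is $2n_s(\mathrm{Im}\,\mathcal T^R+\pi\nu|\mathcal T^R|^2)$. This is minus the dephasing rate of Ref. [7]. As $B\to0$ it must be summed into the Cooperon mass, which gives the result of that work.

The $K$ term is most easily evaluated at imaginary frequencies. Since $\Pi_\mu(\epsilon-\epsilon')$ is analytic in the lower half of the $\epsilon'$ plane, $\int d\epsilon'K_\mu\Pi_\mu$ is the change of $\mathcal T^R$ when $\delta g_\mu=\Pi_\mu(\epsilon-i\epsilon')$ is added at negative Matsubara frequencies. We write this response as $\delta\mathcal T_\mu(i\epsilon)=T\sum_{\epsilon'<0}\mathcal K_\mu\,\delta g_\mu(i\epsilon')$. In the time domain, $\Pi_\mu=\int_0^\infty dt\,t\,e^{i\omega t}P_\mu$, with $\eta=e^{-t/\tau_{so}}$ and

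$$P_0=\tfrac14(1+3\eta)(P_D+P_C),\qquad P_1=\tfrac14(1-\eta)(P_D-P_C). \tag{9}$$

The frequency sums follow from

$$\int d\epsilon\,(-f')\,T\sum_{\epsilon'<0}e^{i\epsilon t-|\epsilon'|t}=\frac{\theta(t)}{2\pi t},\qquad\theta(t)=\left(\frac{\pi Tt}{\sinh\pi Tt}\right)^2 . \tag{10}$$

By Eq. (6), the singlet diffuson enters with weight $(\mathcal K_0+3\mathcal K_1)/4$. We can now test whether this weight vanishes.

For $T\gg T_K$ we expand $Z=\langle\exp\mathrm{Tr}\ln(1-Jg\,\boldsymbol\sigma\cdot\mathbf S)\rangle$, where the average is the time-ordered trace over the free spin. Take $g=g_0+g_z\sigma^z$. Because $\delta\ln Z=-\sum_\epsilon\mathrm{tr}\,\mathcal T\delta g$, we have $\mathcal K_\mu=-(2T)^{-1}\partial^2\ln Z/\partial g_\mu\partial g'_\mu$, where a prime denotes the frequency $\epsilon'$. The three-spin average is

$$\langle S^a(u_1)S^b(u_2)S^c(u_3)\rangle=\tfrac i6S(S+1)\,\varepsilon^{abc}\,[b(u_{12})+b(u_{23})+b(u_{31})].$$

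Here $b(u)=1-2Tu$ on $0<u<1/T$, extended periodically, so the bracket is the sign of the time ordering. Multiplication by $b$ maps $g(i\epsilon)$ to $-2T\sum_{\epsilon'\ne\epsilon}g'/(i\epsilon-i\epsilon')$. In the electron loop with three vertices, the spin trace contracted with $\varepsilon^{abc}$ is $12i$ for three factors $g_0$, and $-4i$ when two of them are $g_z$. This loop gives the first term of

$$\frac{\ln Z}{S(S+1)}=-2J^3T\sum_{\epsilon\ne\epsilon'}\Big(g_0g_0'-\tfrac23g_zg_z'\Big)\frac{g_0-g_0'}{i\epsilon-i\epsilon'}+\frac23\Big[\sum_\epsilon J(i\epsilon)g_z\Big]^2+\dots \tag{11}$$

Through order $J^3$, the omitted terms do not contribute to $\mathcal K_\mu$ at $\epsilon\neq\epsilon'$ and $g_z=0$.

The second term comes from pairs of loops. Two one-vertex loops give it with $J(i\epsilon)=J$. A one-vertex loop times a two-vertex loop, integrated over the time of the single vertex, gives

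$$J(i\epsilon)=J\Big[1+2JT\sum_{\epsilon'\ne\epsilon}\frac{g_0'}{i\epsilon-i\epsilon'}\Big]\simeq J\Big[1+j\ln\frac{\epsilon_F}{|\epsilon|}\Big],$$

which is the start of Kondo's series. Differentiating Eq. (11) at $\epsilon>0>\epsilon'$, we find

$$\mathcal K_0=-\frac{8\pi\nu S(S+1)J^3}{\epsilon+|\epsilon'|},\qquad \mathcal K_1=-\frac{\mathcal K_0}{3}-2\chi_0J(i\epsilon)J(i\epsilon'), \tag{12}$$

where $\chi_0=S(S+1)/3T$ is the Curie susceptibility.

The single-loop terms obey $\mathcal K_0+3\mathcal K_1=0$. This is the cancellation of Ref. [4], and it is correct for those diagrams. The term with two loops has the other spin contraction, and it survives:

$$\tfrac14(\mathcal K_0+3\mathcal K_1)=-\tfrac32\chi_0J(i\epsilon)J(i\epsilon')\neq0. \tag{13}$$

Thus the singlet pole enters the conductivity already at order $J^2$. If either spin-rotation or time-reversal symmetry is intact, then $P_1=0$ and the other ladders compensate it. Once both are broken, it appears on its own.

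It remains to find $W_\mu$. At order $J^2$ the scattering is elastic, so $W_0=0$. A spin accumulation $w(\epsilon)$ polarizes the impurity, whose populations we write as $p_{m+1}/p_m=e^{2\bar w/T}$. The net flip rate is proportional to $p_mf_\uparrow(1-f_\downarrow)-p_{m+1}f_\downarrow(1-f_\uparrow)$, and hence to $-f'(w-\bar w)$. Stationarity of the impurity requires $\bar w=\int d\epsilon\,(-f')w$. With the golden-rule spin relaxation rate $4/3\tau_s$, this gives

$$W_1=-\frac4{3\tau_s}\big[\delta(\epsilon-\epsilon')+f'(\epsilon')\big].$$

Define $\Theta(t)=\int_0^t\theta\,dt'$ and $\vartheta(t)=\int_t^\infty\theta\,dt'/t'$. Equations (8)–(12) then yield

$$\delta\sigma=-\frac{2e^2D}{\pi\tau_s}\int_0^\infty\! dt\left\{\frac{\theta(1-\eta)(P_D-P_C)}{4\pi T}+(1-\eta)(t-\Theta)P_C+2j\,t\,\vartheta\Big[\eta P_D+\frac{1+\eta}2P_C\Big]\right\}. \tag{14}$$

Each term is given at its leading order in $j$, at fixed $\Omega_B/T$. The first is the new term. In the second, $t$ describes the usual spin-flip dephasing [10], while $\Theta$ is an in-scattering correction of Maki-Thompson type. The third is the term of Refs. [2,4], with the combination of ladders found in Ref. [4].

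For $T\ll T_K$ we use the symmetric Anderson model in its Kondo limit. There $\mathcal T=V_d^2G_d$, and the level width is $\Delta=\pi\nu V_d^2$. Varying the hybridization function $V_d^2g$ gives

$$\mathcal K_{\sigma\sigma'}=V_d^4\,G_d^2(i\epsilon)\,\Gamma_{\sigma\sigma'}\,G_d^2(i\epsilon'),$$

where $\Gamma$ is the full vertex. At the Fermi level $G_d^2=-1/\Delta^2$, and antisymmetry gives $\Gamma_{\uparrow\uparrow}=0$. The Fermi-liquid Ward identities [12] give $\Gamma_{\uparrow\downarrow}=(\pi\Delta)^2\chi$. Here $\chi=\partial\langle S^z\rangle/\partial h\equiv1/4T_K$ is the zero-temperature susceptibility to a term $-hS^z$. Hence $\mathcal K_0=-\mathcal K_1=\chi/\nu^2$, and

$$\delta\sigma=\mathrm{const}+\frac{2e^2D}{\pi}\,\frac{n_s\chi}{\nu}\int_{1/T_K}^\infty dt\;\theta\left[\frac{3\eta-1}2P_D+P_C\right]. \tag{15}$$

The $W$ term is of order $T^2$ and is negligible for $\Omega_B\gg T^2/T_K$. A correction of this form is expected of any dirty Fermi liquid [11], and the disordered Anderson model was studied in Ref. [13]. Its significance here is that the singlet diffuson also survives at strong coupling, where it contributes $-1/3$ of the triplet term.

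We can follow the new term through the crossover when $\Lambda=\min(\Omega_B,1/\tau_{so})\gg T_*$. Then $P_1$ has weight down to times $1/\Lambda$, and the sum over $\epsilon'$ extends far above $T_K$. Electrons at these frequencies are weakly coupled for any $T/T_K$, so they can be eliminated by scaling [14].

To first order in $\delta g_z$, the elimination generates local operators that transform as the $z$ component of a vector. The only relevant one is $-hS^z$. It comes from the one-vertex loop with the running coupling, so that $h=-(T/\nu)\sum_{\epsilon'}j(|\epsilon'|)\,\delta g_z$. The other operators, such as $\psi^\dagger\sigma^z\psi$, are at most marginal. So are all those generated by $\delta g_0$. Their effect is smaller by $T_*/|\epsilon'|$, up to powers of $j$. For $|\epsilon'|\gg T_*$ we therefore have

$$\mathcal K_1=-\frac{j(|\epsilon'|)}{\nu}\,\frac{\partial\mathcal T_z^R(\epsilon)}{\partial h}\,\big[1+O(j(|\epsilon'|))\big], \tag{16}$$

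where $\mathcal T_z=(\mathcal T_\uparrow-\mathcal T_\downarrow)/2$ is the exact $T$-matrix at temperature $T$. At high temperature this agrees with Eq. (12). Times shorter than $1/T_*$ thus contribute

$$\delta\sigma=-\frac{3e^2Dn_s}{4\pi\nu}\,Y(T)\int_0^{1/T_*}dt\;j(1/t)\,(1-\eta)(P_D-P_C), \tag{17}$$

where

$$Y(T)=2\nu\int d\epsilon\,(-f')\,\frac{\partial\,\mathrm{Re}\,\mathcal T^R_z}{\partial h}\bigg|_{h=0}. \tag{18}$$

The product $T_KY$ is a universal function of $T/T_K$. It requires only the spin-resolved $T$-matrix, which is accessible to the numerical renormalization group [15]. For $T\gg T_K$ we have $\mathcal T_z=J\langle S^z\rangle$, so $Y=j(T)\chi_0$. At $T=0$ we have $\mathcal T_\sigma=-e^{i\delta_\sigma}\sin\delta_\sigma/\pi\nu$, with the Friedel phase shifts $\delta_\sigma=\pi/2+\sigma\pi\chi h$, so $Y=2\chi$.

We turn finally to films of the kind studied in Ref. [3], in a field $\Omega_B\gg T$. We use Eq. (2) together with $\int_0^\infty\vartheta\,dt=\pi/6T$. When $L$ is smaller than the relevant diffusion lengths, Eqs. (14) and (15) become

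$$\delta\sigma=\frac{e^2}{2\pi^2L}\times\begin{cases}-\dfrac{\ln(\Lambda/T)}{4\pi T\tau_s}, & T_K\ll T\ll\Lambda,\quad j\ln(\Lambda/T)\ll1,\\[3mm] -\dfrac{\pi j}{3T\tau_s}, & T_K\ll T,\quad 1/\tau_{so}=0,\\[3mm] c\,\dfrac{n_s\chi}{\nu}\ln\dfrac{T_K}{T}+\mathrm{const}, & T\ll T_K .\end{cases} \tag{19}$$

Here $c=1$ for $T\tau_{so}\gg1$, and $c=-1/2$ for $T\tau_{so}\ll1$. The second line reproduces the dilute-limit diffuson term of Ref. [4], including its coefficient.

In the first line every ladder except the singlet diffuson is massive, so the cancellation claimed in Ref. [4] would leave no $1/T$ term. We find instead, using $\sigma_0\tau=e^2mk_F\ell^2/3\pi^2$,

$$\Delta\sigma_K+\delta\sigma=-\sigma_0\frac{\tau}{\tau_s}\left[1+\frac{3\ln(\Lambda/T)}{8\pi mk_FL\ell^2\,T}\right]. \tag{20}$$

The scaling with $1/(L\ell^2)$ is that of Ref. [4]. However, $1/T$ takes the place of $\tau_s$, and the Kondo resistivity is enhanced.

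Equation (17) extends this result to any thickness and any $T/T_K$. Take $\Omega_B\gg1/\tau_{so}\gg T_*$ and let $L_{so}=\sqrt{D\tau_{so}}$. The mode $n=0$ in Eq. (2) gives $\int j\,dt/t$. Each higher mode gives $j\ln(1+L^2/\pi^2n^2L_{so}^2)$. Summing the modes, we obtain

$$\delta\sigma=-\frac{3e^2n_sY(T)}{16\pi^2\nu L}\left\{\ln\frac{j(T_*)}{j(1/\tau_{so})}+j(1/\tau_{so})\ln\frac{\sinh(L/L_{so})}{L/L_{so}}\right\}. \tag{21}$$

For $T\lesssim T_K$, $j(T_*)$ stands for a number of order one. Times longer than $1/T_*$ add a term of order $j(T_*)\max(1,L\sqrt{T_*/D})$ inside the braces. For thin films the formula therefore has only logarithmic accuracy. For thick films it is asymptotically exact throughout the crossover.

The long-time remainder also drops out of the field dependence, because $\partial P_C/\partial B$ is concentrated at $t\sim1/\Omega_B$. For $T_*\ll\Omega_B\ll1/\tau_{so}$, the field-dependent part of the host conductivity is that of $(e^2D/\pi)\int P_C\,dt$. Comparison with Eq. (17) gives, for any thickness and any $T/T_K$,

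$$\frac{\partial(\sigma_{WL}+\delta\sigma)}{\partial B}=\left[1+\frac{3n_s}{4\nu}\,j(\Omega_B)\,Y(T)\right]\frac{\partial\sigma_{WL}}{\partial B}. \tag{22}$$

The $n_s$ term has relative corrections of order $j(\Omega_B)$, and others that vanish as powers of $T_*/\Omega_B$ and $\Omega_B\tau_{so}$. Kondo impurities thus increase the amplitude of weak antilocalization at fields where their dephasing no longer matters. The increase grows as $1/T$, up to logarithms, and saturates below $T_K$.

Several questions remain open. For general parameters at $T\sim T_K$, the kernels in Eq. (8) require a numerical solution of the impurity problem, which we have not carried out. The Coulomb interaction would modify the singlet channel [11], and we make no fit to the data of Ref. [3]. We have also not treated the concentrated regime $T<1/\tau_s$, where interactions between impurities set in [6]. Equation (13) does show that the cutoff proposed for that regime in Ref. [4] cannot rest on a cancellation of the singlet pole. The surface-anisotropy mechanism of Újsághy, Zawadowski and Gyorffy [16] is a separate source of size dependence for $S>1/2$ and is not part of our model.

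---

**References**

[1] J. Kondo, Prog. Theor. Phys. **32**, 37 (1964).

[2] F. J. Ohkawa, H. Fukuyama and K. Yosida, J. Phys. Soc. Jpn. **52**, 1701 (1983); F. J. Ohkawa and H. Fukuyama, *ibid.* **53**, 2640 (1984); K. Vladár and G. T. Zimányi, J. Phys. C **18**, 3739 (1985).

[3] M. A. Blachly and N. Giordano, Phys. Rev. B **51**, 12537 (1995).

[4] I. Martin, Y. Wan and P. Phillips, Phys. Rev. Lett. **78**, 114 (1997); P. Phillips and I. Martin, cond-mat/0205076.

[5] I. S. Burmistrov and E. V. Repin, Phys. Rev. B **98**, 045414 (2018).

[6] M. G. Vavilov and L. I. Glazman, Phys. Rev. B **67**, 115310 (2003); M. G. Vavilov, L. I. Glazman and A. I. Larkin, *ibid.* **68**, 075119 (2003); O. Kashuba, L. I. Glazman and V. I. Fal'ko, arXiv:1509.01955.

[7] T. Micklitz, A. Altland, T. A. Costi and A. Rosch, Phys. Rev. Lett. **96**, 226601 (2006); T. Micklitz, T. A. Costi and A. Rosch, Phys. Rev. B **75**, 054406 (2007). The inelastic cross section was introduced by G. Zaránd, L. Borda, J. von Delft and N. Andrei, Phys. Rev. Lett. **93**, 107204 (2004).

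[8] Y. Meir and N. S. Wingreen, Phys. Rev. B **50**, 4947 (1994).

[9] Y. Komijani, R. Yoshii and I. Affleck, arXiv:1309.0554; Z. Shi and Y. Komijani, arXiv:1610.01822.

[10] S. Hikami, A. I. Larkin and Y. Nagaoka, Prog. Theor. Phys. **63**, 707 (1980); S. Hikami, Phys. Rev. B **24**, 2671 (1981).

[11] B. L. Altshuler and A. G. Aronov, in *Electron-Electron Interactions in Disordered Systems*, edited by A. L. Efros and M. Pollak (North-Holland, Amsterdam, 1985).

[12] P. Nozières, J. Low Temp. Phys. **17**, 31 (1974); K. Yamada, Prog. Theor. Phys. **53**, 970 (1975); A. C. Hewson, *The Kondo Problem to Heavy Fermions* (Cambridge University Press, 1993).

[13] S. Suga, H. Kasai and A. Okiji, J. Phys. Soc. Jpn. **55**, 2515 (1986); **56**, 863 (1987).

[14] P. W. Anderson, J. Phys. C **3**, 2436 (1970).

[15] T. A. Costi, Phys. Rev. Lett. **85**, 1504 (2000).

[16] O. Újsághy, A. Zawadowski and B. L. Gyorffy, Phys. Rev. Lett. **76**, 2378 (1996).
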